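\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\f{\varphi}
\def\p{\psi}
\def\k{\kappa}
\def\om{\omega}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\supp{\operatorname{supp}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ques}[lem]{Question}
\newtheorem{rqe}[lem]{Remark}
\newtheorem{exa}[lem]{Example}

\begin{document}

\title[Potentials of equilibrium measures]
{Monge-Amp\`ere potentials of equilibrium measures of meromorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a meromorphic self-map of a compact K\"ahler manifold of
dimension $k\geq2$. Assume that its topological degree $d$ exceeds its
dynamical degree $\l$ of order $k-1$, and set $\k=\log d/\log\l$. We
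prove that quasi-plurisubharmonic functions belong to $L^p$ of the
equilibrium measure for all $p<\k$, and that the Monge-Amp\`ere
potential of this measure has finite $q$-energy for all $q<k\k/(k-\k)$.

These ranges are optimal as functions of $\k$. In particular the
equilibrium measure need not be moderate, and its potential can be
unbounded near every point of its support. This settles a regularity
problem of Guedj and Zeriahi.
\end{abstract}

\maketitle

\section*{Introduction}

The equilibrium measure of a holomorphic endomorphism of $\P^k$ is the
Monge-Amp\`ere measure of a H\"older continuous function. Dinh, Nguy\^en
and Sibony \cite{DNS} proved that such measures are {\it moderate}: they
integrate $e^{-\alpha\f}$, for some $\alpha>0$, uniformly when $\f$ runs
over a compact family of quasi-plurisubharmonic (quasi-psh) functions.
Many statistical properties of endomorphisms rest on this estimate.

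Our subject is the meromorphic case. Let $(X,\om)$ be a connected compact
K\"ahler manifold of dimension $k\geq2$, with $\int_X\om^k=1$. Let
$f:X\dashrightarrow X$ be a dominant meromorphic map of {\it large
topological degree}, which means that its topological degree $d$ is
greater than its dynamical degree $\l$ of order $k-1$. By the work of
Russakovskii-Shiffman \cite{RS}, Guedj \cite{G} and Dinh-Sibony
\cite{DS2}, the measures $d^{-n}(f^n)^*\om^k$ converge to an invariant
probability measure $\mu$, the equilibrium measure, and every quasi-psh
function is $\mu$-integrable. The results of \cite{GZ2} and \cite{Di}
then justify the following:

\vskip.2cm
\noindent{\bf Definition.} {\it The potential of $\mu$ is the unique
function $g$ in the class $\cE(X,\om)$ of $\om$-psh functions of full
Monge-Amp\`ere mass such that
$$(\om+dd^cg)^k=\mu,\qquad \sup_Xg=-1.$$}

For $q>0$ we let $\cE^q(X,\om)$ be the set of $\f\in\cE(X,\om)$ such that
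$|\f|^q$ is integrable with respect to $\om_\f^k:=(\om+dd^c\f)^k$. Guedj
and Zeriahi observed that $g\in\cE^1(X,\om)$, and raised the problem of
its further regularity \cite[Section 5.2]{GZ2}. More recently, Dinh and Wu
\cite{DW} obtained a quantitative continuity estimate for the
super-potential of $\mu$. As far as we know, it was not known whether
$\mu$ is always moderate, nor whether $g$ is always bounded.

We show that both fail, and that what remains true is governed by the
number
$$\k:=\frac{\log d}{\log\l}.$$
The log-concavity of the dynamical degrees gives $\l\geq d^{(k-1)/k}$, so
that $1<\k\leq k/(k-1)$. Our first result concerns the measure.

\vskip.2cm
\noindent{\bf Theorem A.} {\it For each $1<p<\k$ there is a constant $C$
such that, for all $u,v\in PSH(X,\om)$ and $0<\e\leq1/2$,
$$\int_X|u-v|\,\om^k\leq\e\quad\Longrightarrow\quad
\int_X|u-v|\,d\mu\leq C\,|\log\e|^{1-p}.$$
Moreover $\mu(\f<\sup_X\f-t)\leq Ct^{-p}$ for $\f\in PSH(X,\om)$ and
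$t>0$. Hence every quasi-psh function lies in $L^p(\mu)$ for all $p<\k$.}
\vskip.2cm

In other words, the super-potential of $\mu$ is log-H\"older continuous
with every exponent less than $\k-1$. We deduce that $g$ is no more
singular than an $\om$-psh function attenuated by an explicit power.

\vskip.2cm
\noindent{\bf Theorem B.} {\it The potential $g$ belongs to
$\cE^q(X,\om)$ for all $q<k\k/(k-\k)$ (for all $q$ if $\k=k=2$). For each
$1-\k/k<\alpha<1$ there is an $\om$-psh function $\p\leq-1$ such that
$$g\geq-(-\p)^\alpha.$$}

Nothing better can be said in terms of $\k$, even locally:

\vskip.2cm
\noindent{\bf Theorem C.} {\it Fix $k\geq2$, $1<\k_0\leq k/(k-1)$ and
$\e>0$. There are a rational self-map $f$ of $(\P^1)^k$ of large
topological degree and a number $s$ with
$$\k_0-\e<\k\leq s<\k_0,$$
such that the estimates of Theorem A fail for $p>s$ and, for every open
set $U$ which meets $\supp\mu$,

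(i) some $\om$-psh function does not belong to $L^s(U,\mu)$;

(ii) $g\notin L^q(U,\mu)$ for $q=ks/(k-s)$. In particular $g$ is
unbounded on $U$.}
\vskip.2cm

Optimality is thus meant in the limit $\e\to0$, at every possible value
of $\k$. We do not claim that one map has critical exponent exactly $\k$.
Unbounded potentials already occur for the polynomial map
$(x,y)\mapsto(y,\,x^5+10x^4y^3+5x)$ of $\C^2$, see Example \ref{E:poly}.

\vskip.1cm
Section \ref{S:direct} deals with direct images of quasi-psh functions,
which we use as in \cite{G}, \cite{DS2}. Theorem A is proved in Section
\ref{S:measure}. The new point is to iterate the {\it maximum} of $|\f|$
over the fibers of $f$, rather than its sum. The sum has size $d^n$ after
$n$ steps, whereas the maximum grows essentially no faster than $\l^n$
(Lemma \ref{L:worst}). In Section \ref{S:potential} we obtain Theorem B by
a bootstrap, from a lemma of Di Nezza, Guedj and Lu \cite{DGL}. The maps
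of Theorem C are constructed in Section \ref{S:examples}. They have an
inverse branch which is attracted doubly exponentially fast by a point of
indeterminacy. We end with an example showing that $\mu$ may fail to be
moderate even when $f$ has the dynamical degrees of an endomorphism of
$\P^2$.

\section{Direct images and the equilibrium measure}\label{S:direct}

\subsection{The equilibrium measure}

We write $dV=\om^k$ and
$$\cP=\{\f\in PSH(X,\om)\,/\,\sup_X\f=0\},\qquad
\delta(f)=\int_Xf^*\om^{k-1}\wedge\om.$$
The limit $\l=\lim\delta(f^n)^{1/n}$ exists and is a bimeromorphic
invariant \cite{DS1}. We use the following known facts.

\begin{thm}[\cite{G}, \cite{DS2}, see also \cite{DNT}]\label{T:known}
If $d>\l$, the measures $d^{-n}(f^n)^*dV$ converge to a probability
measure $\mu$ such that

(a) every quasi-psh function is $\mu$-integrable;

(b) $f^*\mu=d\,\mu$;

(c) $d^{-n}(f^n)^*\delta_x\to\mu$ for all $x$ outside a pluripolar set.
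\end{thm}

By (c) the measure $\mu$ does not depend on $\om$, and by (a) it does not
charge pluripolar sets. Pointwise statements about preimages will be made
for {\it generic} $x$, that is, outside a countable union of proper
analytic subsets. This union is negligible for $dV$ and $\mu$. We choose it
so that a generic point has $d$ distinct preimages, which are generic and
at which $f$ is a local biholomorphism.

Set $f^n_*h(x)=\sum_{y\in f^{-n}(x)}h(y)$. Property (b) means that
\begin{equation}\label{e:inv}
\int_Xf^n_*h\,d\mu=d^n\int_Xh\,d\mu
\end{equation}
for all Borel functions $h\geq0$. In particular, for Borel sets $E,E'$,
\begin{equation}\label{e:count}
\mu(E)\geq d^{-n}\mu(E')\quad\text{if $f^{-n}(x)$ meets $E$ for every
generic $x\in E'$.}
\end{equation}
It follows from (a) that $\cP$ is bounded in $L^1(dV+\mu)$, see
\cite[Section 1]{GZ1}. Hence
\begin{equation}\label{e:osc}
\int_X\Big|\f-\int_X\f\,dV\Big|\,(dV+d\mu)\leq C
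\quad\text{for all }\f\in PSH(X,\om).
\end{equation}

\subsection{Direct images of quasi-psh functions}

The next lemma is standard. What matters is that $A$ does not depend on
the map, while $B$ may.

\begin{lem}\label{L:push}
There is a constant $A=A(X,\om)$ with the following property. Let
$\pi:Y\to X$ be a surjective holomorphic map from a connected compact
K\"ahler manifold of dimension $k$. Let $\eta\geq0$ be a smooth closed
$(1,1)$-form on $Y$, and let $D>0$ satisfy
$D\geq A\int_Y\eta\wedge\pi^*\om^{k-1}$. Then, outside the critical
values of $\pi$:

(i) if $\f_1,\f_2\in PSH(Y,\eta)$, then $\pi_*(\f_1-\f_2)$ is the
difference of two $D\om$-psh functions on $X$;

(ii) there is a constant $B$ such that, for each $\f\in PSH(Y,\eta)$ with
$\sup_Y\f=0$, one can find $\p\in\cP$ with $|\pi_*\f|\leq D|\p|+B$.
\end{lem}

\begin{proof}
The positive closed current $\pi_*\eta$ has mass
$\int_Y\eta\wedge\pi^*\om^{k-1}$, and the mass of such a current bounds
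the norm of its cohomology class. For a suitable $A$ we can therefore
write $\pi_*\eta=\theta+dd^cw$, where $\theta\leq D\om$ is smooth and
$w\leq0$ is quasi-psh. If $\f\in PSH(Y,\eta)$, then
$$dd^c(\pi_*\f+w)=\pi_*(\eta+dd^c\f)-\theta\geq-D\om.$$
So $\pi_*\f+w$ agrees almost everywhere with a $D\om$-psh function $\f'$.
Outside the critical values both functions are locally quasi-psh, hence
they agree everywhere there. This gives (i).

The $\eta$-psh functions with $\sup_Y\f=0$ are bounded in $L^1(Y)$, so
$$\sup_X\f'\geq\int_X\f'\,dV=\int_Y\f\,\pi^*dV+\int_Xw\,dV\geq-B.$$
Writing $\f'=D\p+\sup_X\f'$ we get $0\geq\pi_*\f\geq\f'\geq D\p-B$.
\end{proof}

Let $\Gamma$ be a K\"ahler desingularization of the graph of $f$, with
projections $\pi_1,\pi_2$, so that $f=\pi_2\circ\pi_1^{-1}$. Taking
$\pi=\pi_2$ and $\eta=\pi_1^*\om$, we see that Lemma \ref{L:push} applies
to $f_*$ acting on $PSH(X,\om)$, with any $D\geq A\delta(f)$. The same
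holds for the iterates of $f$.

\section{Regularity of the measure}\label{S:measure}

Fix $1<p<\k$ and set $\rho=d^{1/p}$, so that $\rho>\l>1$. For $m$ large we
have $A\delta(f^m)\leq\rho^m$. Replacing $f$ by $f^m$ changes neither $\mu$
nor $\k$. We may thus assume in this section that
\begin{equation}\label{e:rho}
A\delta(f)\leq\rho,\qquad\rho^p=d,\qquad\delta(f^n)\leq C\rho^n .
\end{equation}
Constants may depend on $f$ and $p$, but not on $n$.

\subsection{The worst inverse branch}

For $\f\in\cP$ and generic $x$, let
$$M_n\f(x)=\max_{y\in f^{-n}(x)}|\f(y)|.$$

\begin{lem}\label{L:worst}
For all $\f\in\cP$ and $n\geq0$ we have $\int_XM_n\f\,dV\leq C\rho^n$.
\end{lem}

\begin{proof}
We construct $\p_n\in\cP$, starting from $\p_0=\f$, such that
$$M_n\f\leq\rho^n|\p_n|+b_n,\qquad b_n=B(1+\rho+\dots+\rho^{n-1}).$$
Assume that $\p_n$ is given. Since $\p_n\leq0$, Lemma \ref{L:push} and
(\ref{e:rho}) provide $\p_{n+1}\in\cP$ with
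$$M_1\p_n\leq|f_*\p_n|\leq\rho|\p_{n+1}|+B.$$
Therefore
$$M_{n+1}\f(x)=\max_{y\in f^{-1}(x)}M_n\f(y)
\leq\rho^nM_1\p_n(x)+b_n\leq\rho^{n+1}|\p_{n+1}(x)|+b_{n+1}.$$
The lemma follows, because $\cP$ is bounded in $L^1(dV)$ and
$b_n\leq C\rho^n$.
\end{proof}

We apply this to the Jacobians $J_n$, defined by $(f^n)^*dV=J_n\,dV$.

\begin{lem}\label{L:jac}
There are a constant $C_1>0$ and Borel sets $Z_n\subset X$ of volume at
least $1/2$ such that $J_n\leq\exp(C_1\rho^n)$ on $f^{-n}(Z_n)$.
\end{lem}

\begin{proof}
Let $\om_\Gamma$ be a K\"ahler form on $\Gamma$ and write
$\pi_i^*dV=e^{\gamma_i}\om_\Gamma^k$. The functions $\gamma_i$ are
quasi-psh, since $e^{\gamma_i}$ is the squared norm of the Jacobian
section of $\pi_i$. We have
$\log J_1\circ\pi_1=\gamma_2-\gamma_1\leq C-\gamma_1$. Apply Lemma
\ref{L:push}(ii) to the bimeromorphic map $\pi_1$ and the function
$\gamma_1-\sup\gamma_1$, with $\eta$ a large multiple of $\om_\Gamma$. We
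get $\f_0\in\cP$ such that
$$\log J_1\leq C(1+|\f_0|)$$
at generic points. If $f^n(y)=x$ and $0\leq j<n$, then
$f^j(y)\in f^{-(n-j)}(x)$. The chain rule gives
$$\log J_n(y)=\sum_{j=0}^{n-1}\log J_1(f^j(y))
\leq L_n(x):=C\sum_{i=1}^n\big(1+M_i\f_0(x)\big).$$
By Lemma \ref{L:worst} we have $\int_XL_n\,dV\leq\frac12C_1\rho^n$ for some
$C_1>0$. We let $Z_n$ be the set of generic points where
$L_n\leq C_1\rho^n$, and conclude by Markov's inequality.
\end{proof}

\subsection{Proof of Theorem A}

If $w=\max(u,v)$, then $|u-v|=(w-u)+(w-v)$. So we may assume that
$h:=u-v\geq0$. Set $H=f^n_*h$ and $\overline H=\int_XH\,dV$. By Lemma
\ref{L:push}(i) and (\ref{e:rho}), $H$ is the difference of two
$C\rho^n\om$-psh functions. Hence (\ref{e:osc}) gives
\begin{equation}\label{e:H}
\int_X|H-\overline H|\,(dV+d\mu)\leq C\rho^n.
\end{equation}
On the other hand, by a change of variables and Lemma \ref{L:jac},
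$$\int_{Z_n}H\,dV=\int_{f^{-n}(Z_n)}h\,J_n\,dV\leq\e\exp(C_1\rho^n).$$
As $Z_n$ has volume at least $1/2$, we infer that
$\overline H\leq2\e\exp(C_1\rho^n)+C\rho^n$. Using (\ref{e:inv}) and
(\ref{e:H}) again, we obtain
\begin{equation}\label{e:final}
d^n\int_Xh\,d\mu=\int_XH\,d\mu\leq2\e\exp(C_1\rho^n)+C\rho^n .
\end{equation}
If $|\log\e|<C_1$, the desired estimate follows from (\ref{e:final}) with
$n=0$. Otherwise let $n$ be the largest integer with
$C_1\rho^n\leq|\log\e|$. Since $d=\rho^p$,
$$\int_Xh\,d\mu\leq C\rho^{n(1-p)}\leq C|\log\e|^{1-p}.$$

Now let $\f\in\cP$ and $\f_t=\max(\f,-t)$. Skoda's uniform integrability
theorem \cite[Chapter 8]{GZ3} gives $c>0$, independent of $\f$, such that
$\int_X(\f_t-\f)\,dV\leq e^{-ct}$ for all $t$ larger than a fixed
constant. For these $t$,
$$t\,\mu(\f<-2t)\leq\int_X(\f_t-\f)\,d\mu\leq Ct^{1-p}.$$
This is the tail estimate, which is trivial for bounded $t$. As $p<\k$ is
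arbitrary, the last assertion follows. \qed

\section{Regularity of the potential}\label{S:potential}

\subsection{Attenuated minorants}

Let $v\leq-1$ be a bounded $\om$-psh function and let $\chi$ be smooth,
convex and increasing, with $\chi'(-1)\leq1$. Then $\chi\circ v$ is
$\om$-psh. Its Monge-Amp\`ere measure is computed in \cite[Section
2.3]{CGZ}: if $\Theta=(1-\chi'(v))\om+\chi'(v)\om_v$, then
\begin{equation}\label{e:atten}
\om_{\chi\circ v}^k=\Theta^k+k\chi''(v)\,dv\wedge d^cv\wedge\Theta^{k-1}
\geq\chi'(v)^k\om_v^k .
\end{equation}

The following lemma, and the envelope argument which proves it, are due to
Di Nezza, Guedj and Lu \cite{DGL}. We give the details for completeness.

\begin{lem}\label{L:DGL}
If $\f\in\cE^q(X,\om)$ and $\f\leq-1$, there exists $\p\in PSH(X,\om)$ such
that $\p\leq-(-\f)^{1+q/k}$.
\end{lem}

\begin{proof}
Set $\beta=1+q/k$, $\f_j=\max(\f,-j)$ and $h_j=-(-\f_j)^\beta$. Let $v_j$
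be the largest $\om$-psh function lying below $h_j$. Since $h_j$ is bounded
and quasi-continuous, $\om_{v_j}^k$ is carried by $K_j=\{v_j=h_j\}$
\cite[Section 2]{GLZ}.

Take $\chi(t)=-(-t)^{1/\beta}$. Then $\chi\circ v_j\leq\f_j$, with equality
on $K_j$. Demailly's inequality for the maximum of two bounded psh
functions \cite[Chapter 3]{GZ3} shows that
$\om_{\chi\circ v_j}^k\leq\om_{\f_j}^k$ on $K_j$. On this set
$\chi'(v_j)^{-k}=\beta^k|\f_j|^q$, so (\ref{e:atten}) yields
$$1=\int_{K_j}\om_{v_j}^k\leq\beta^k\int_{K_j}|\f_j|^q\,\om_{\f_j}^k.$$
Let $m_j=-\sup_Xv_j$, so that $K_j\subset\{|\f_j|^\beta\geq m_j\}$. The
probability measures $\om_{\f_j}^k$ and $\om_\f^k$ coincide on
$\{\f>-j\}$. Hence $\f_j$ has the same distribution with respect to both
of them, and
$$1\leq\beta^k\int_{\{|\f|^\beta\geq m_j\}}|\f|^q\,\om_\f^k.$$
As $\f\in\cE^q(X,\om)$, the sequence $m_j$ is bounded. Thus $v_j$ decreases
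to an $\om$-psh function $\p$, which has the required property.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $1<p<\k$. By Theorem A we have $g\in L^p(\mu)$, that is
$g\in\cE^p(X,\om)$. Suppose that $g\in\cE^q(X,\om)$. Lemma \ref{L:DGL} gives
an $\om$-psh function $\p$ with $|g|^{1+q/k}\leq|\p|$, and
$\p\in L^p(\mu)$ by Theorem A. Hence $g\in\cE^{p(1+q/k)}(X,\om)$.

Since $p<k$, the sequence defined by $q_1=p$, $q_{j+1}=p(1+q_j/k)$
increases to $kp/(k-p)$. Letting $p\to\k$ proves the first assertion. If
$1-\k/k<\alpha<1$, then $q=k(1-\alpha)/\alpha$ is less than $k\k/(k-\k)$,
and Lemma \ref{L:DGL} gives $\p\leq-(-g)^{1/\alpha}$.
\end{proof}

\subsection{Points of concentration}

We now isolate the obstruction to better estimates.

\begin{defi}
A point $x\in X$ is called $s$-heavy if there is $c>0$ such that
$\mu(B(x,r))\geq c|\log r|^{-s}$ for all small $r>0$.
\end{defi}

\begin{pro}\label{P:heavy}
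Let $x$ be an $s$-heavy point, $0<s<k$, and let $U$ be an open
neighborhood of $x$.

(i) Some $\om$-psh function does not belong to $L^s(U,\mu)$, and the
estimates of Theorem A fail for $p>s$. In particular $s\geq\k$.

(ii) $g\notin L^q(U,\mu)$ for $q=ks/(k-s)$.

(iii) If $f$ is a local biholomorphism at $y$ and $f(y)=x$, then $y$ is
$s$-heavy.
\end{pro}

\begin{proof}
(i) Take local coordinates $z$ centered at $x$. For $\tau>0$ small there is
an $\om$-psh function $G$, smooth on $X\setminus\{x\}$ and equal to
$\tau\log|z|$ near $x$. Then $\mu(U\cap\{G<-t\})\geq c't^{-s}$ for large
$t$, so $G\notin L^s(U,\mu)$. Moreover, if $u=\max(G,-t)$,
$$\int_X(u-G)\,dV\leq e^{-t},\qquad
\int_X(u-G)\,d\mu\geq t\,\mu(G<-2t)\geq c''t^{1-s}.$$

(ii) Let $\mathrm{Cap}_\om(E)$ be the supremum of $\om_u^k(E)$ over all
$\om$-psh functions $-1\leq u\leq0$. It is locally comparable to the
Bedford-Taylor capacity \cite[Section 2]{GZ1}. So, if $B=B(x,e^{-t})$ and
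$t$ is large, we have $\mathrm{Cap}_\om(B)\leq Ct^{-k}$.

Let $L\geq1$ and $g_L=\max(g,-L)$. On $\{g>-L\}$ we have
$\mu=\om_{g_L}^k\leq L^k\om_{g_L/L}^k$. Therefore
$$ct^{-s}\leq\mu(B)\leq\mu(U\cap\{g\leq-L\})+CL^kt^{-k}.$$
Choose $L=\sigma t^{1-s/k}$, where $C\sigma^k=c/2$. Then
$\mu(U\cap\{g\leq-L\})\geq c'L^{-q}$ for all large $L$, and (ii) follows.

(iii) For small $r$ the image of $B(y,r)$ contains $B(x,c'r)$. It remains
to apply (\ref{e:count}).
\end{proof}

\section{Examples}\label{S:examples}

\subsection{Maps defined by a recurrence}

Let $R(x,y)$ be a rational function of degree $d$ in $x$ and of degree
$a\geq2$ in $y$, with $d>a+1$. On $X=(\P^1)^k$ we consider
\begin{equation}\label{e:map}
f(z_1,\dots,z_k)=(z_2,\dots,z_k,R(z_1,z_2)).
\end{equation}
The preimages of a generic point $w$ are the points
$(x,w_1,\dots,w_{k-1})$ with $R(x,w_1)=w_k$. So $f$ has topological degree
$d$.

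\begin{lem}\label{L:deg}
Let $\varrho$ be the positive solution of $\varrho=a+(d/\varrho)^{k-1}$.
Then $\l\leq\varrho<d$.
\end{lem}

\begin{proof}
Let $h_j$ be the class of the hypersurface $\{z_j=t\}$. For generic $t$,
the direct image of this hypersurface is $\{w_{j-1}=t\}$ counted $d$ times
if $j\geq2$, and $\{w_k=R(t,w_1)\}$ if $j=1$. Hence
$$f_*h_1=ah_1+h_k,\qquad f_*h_j=d\,h_{j-1}\quad(2\leq j\leq k).$$
The K\"ahler class $h_1+\sum_{j\geq2}d^{k-j}\varrho^{j-k-1}h_j$ is then an
eigenvector of $f_*$ with eigenvalue $\varrho$. We may compute $\l$ with a
K\"ahler form $\om'$ in this class. The positive currents $(f^n)_*\om'$ and
$(f_*)^n\om'$ agree on a Zariski open set, and the first does not charge
analytic sets. So the mass of the first is $O(\varrho^n)$, and
$\l\leq\varrho$. Finally $t-a-(d/t)^{k-1}$ increases with $t$ and is
positive at $t=d$.
\end{proof}

Thus $f$ has large topological degree. We set
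$$s=\frac{\log d}{\log a},\qquad o=(\infty,\dots,\infty).$$

\begin{lem}\label{L:escape}
Assume that $\mu(|z_1|\geq1)>0$ and that, for generic $w$ with
$|w_1|\geq1$, the equation $R(x,w_1)=w_k$ has a solution with
$|x|\geq2|w_1|^a$. Then $o$ is $s$-heavy.
\end{lem}

\begin{proof}
Start from such a point $w$ and choose this solution at each step. We get
numbers $x_n$ with $|x_1|\geq2$ and $|x_{n+1}|\geq|x_n|^a$, such that
$(x_n,\dots,x_{n-k+1})\in f^{-n}(w)$ for $n\geq k$. All coordinates of this
point have modulus at least $2^{a^{n-k}}$. By (\ref{e:count}),
$$\mu\Big(\max_j|1/z_j|\leq2^{-a^{n-k}}\Big)\geq d^{-n}\mu(|z_1|\geq1).$$
Since $d^{-n}=(a^n)^{-s}$ and the $1/z_j$ are local coordinates at $o$, the
lemma follows.
\end{proof}

\begin{exa}\label{E:poly}
Let $R(x,y)=x^d+2d\,y^ax^{d-1}+d\,x$, with $a+1<d<a^k$. Let $r$ be the
largest modulus of a root of $R(x,w_1)=w_k$. The coefficient of $x$ gives
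$d\leq d\,r^{d-1}$, and that of $x^{d-1}$ gives $2d|w_1|^a\leq d\,r$. So
$r\geq1$, whence $\mu(|z_1|\geq1)\geq1/d$ by (\ref{e:count}), and
$r\geq2|w_1|^a$. By Lemma \ref{L:escape} and Proposition \ref{P:heavy},
$\mu$ is not moderate and $g$ is unbounded near $o$.

The map quoted in the introduction corresponds to $k=2$, $a=3$, $d=5$. It
has unbounded potential on $\P^2$ as well. Indeed $\mu$ is the same measure
on $\C^2$, by Theorem \ref{T:known}(c). In the coordinates $(1/z_1,z_2/z_1)$
of $\P^2$ the point $(x_n,x_{n-1})$ has size at most
$|x_{n-1}|^{1-a}\leq2^{-a^{n-2}}$, so the origin of this chart is
$s$-heavy.
\end{exa}

\subsection{Dense singularities}

We prove here Theorem C. Let $a$ be a large integer and let $d$ be the
largest integer less than $a^{\k_0}$. Set $m=d-2$, $c=3d$, and let $f$ be
given by (\ref{e:map}) with
$$R(x,y)=x^m\cdot\frac{2x-1}{2-x}\cdot\frac{x+cy^a}{cx+y^a}.$$
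This function has degrees $d$ in $x$ and $a$ in $y$. It has real
coefficients and satisfies $R(1/x,1/y)=1/R(x,y)$. So $|R|=1$ on $\T^2$,
where $\T$ is the unit circle.

We have $s<\k_0\leq k$. Since $d^{k-1}<a^k$ and $\varrho\geq a$, Lemma
\ref{L:deg} gives $\l\leq\varrho\leq2a$. Hence
$\k\geq\log d/\log(2a)>\k_0-\e$ for large $a$. In view of Proposition
\ref{P:heavy}, Theorem C is a consequence of the following:

\begin{pro}\label{P:dense}
For $a$ large, the $s$-heavy points are dense in $\supp\mu$.
\end{pro}

We first describe some inverse branches near $\T^k$. Let
$\Sigma=\{\xi\in\C\,/\,|\mathrm{Re}\,\xi|\leq1/a\}$. For $\xi,\eta\in\Sigma$
we have
$$R(e^\xi,e^\eta)=\exp\big(m\xi+a\eta+H(\xi,\eta)\big),$$
where, using principal logarithms,
$$H=\log\Big(1-\frac{e^{-\xi}}2\Big)-\log\Big(1-\frac{e^{\xi}}2\Big)
+\log\Big(1+\frac{e^{\xi-a\eta}}c\Big)
-\log\Big(1+\frac{e^{a\eta-\xi}}c\Big).$$
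For $a$ large, $|H|$, $|\partial_\xi H|$ and $a^{-1}|\partial_\eta H|$ are
bounded on $\Sigma^2$ by an absolute constant $C_0$. Note also that
$m/(a\log a)\to\infty$, because $\k_0>1$.

\begin{lem}\label{L:branch}
The following hold for $a$ large.

(i) If $\eta\in\Sigma$ and $|\mathrm{Re}\,\zeta|\leq1$, the equation
$m\xi+a\eta+H(\xi,\eta)=\zeta$ has a unique solution
$\xi=\Xi(\eta,\zeta)$ in $\Sigma$. This solution is simple, and
$$|\Xi(\eta,\zeta)-\Xi(\eta',\zeta')|
\leq\tfrac12\max(|\eta-\eta'|,|\zeta-\zeta'|).$$

(ii) The equation $R(x,2)=2$ has a simple solution in $\exp\Sigma$.
\end{lem}

\begin{proof}
(i) The map $\xi\mapsto(\zeta-a\eta-H(\xi,\eta))/m$ has real part bounded by
$(2+C_0)/m\leq1/a$, and derivative bounded by $C_0/m<1$. It is thus a
contraction of $\Sigma$, and its fixed point is a simple solution. Two
solutions satisfy
$$(m-C_0)|\xi-\xi'|\leq(1+C_0)\,a\,|\eta-\eta'|+|\zeta-\zeta'|,$$
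which gives the Lipschitz bound.

(ii) Since $c\,2^{-a}\to0$, we can write
$R(e^\xi,2)=c\exp((m+1)\xi+H_1(\xi))$, where $H_1$ and $H_1'$ are bounded on
$\Sigma$ by an absolute constant. We solve
$(m+1)\xi+H_1(\xi)=\log(2/c)$ in the same way, using that
$\log c=O(\log a)=o(m/a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:dense}]
Observe that $f$ is a local biholomorphism at $z$ whenever $R$ is
holomorphic near $(z_1,z_2)$, as a map to $\P^1$, and $R(\cdot,z_2)$ is
unramified at $z_1$. Heavy will mean $s$-heavy.

\vskip.1cm
{\it Step 1: the point $o$ is heavy.} The involution
$(z_j)\mapsto(1/z_j)$ commutes with $f$, so it preserves $\mu$. Hence
$\mu(|z_1|\geq1)\geq1/2$. The equation $R(x,w_1)=w_k$ reads
$$x^m(2x-1)(x+cw_1^a)-w_k(2-x)(cx+w_1^a)=0.$$
Its $d$ roots have sum $\frac12-cw_1^a$. If $|w_1|\geq1$, this sum has
modulus at least $2d|w_1|^a$. So Lemma \ref{L:escape} applies.

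\vskip.1cm
{\it Step 2: some point of $(\exp\Sigma)^k$ is heavy.} The function $R$ is
holomorphic, as a map to $\P^1$, near $(2,\infty)$ and near $(2,2)$. Both
$R(\cdot,\infty)$ and $R(\cdot,2)$ have a simple pole at $x=2$. Hence in
the backward orbit
$$o\longleftarrow(2,\infty,\dots,\infty)\longleftarrow
(2,2,\infty,\dots,\infty)\longleftarrow\dots\longleftarrow(2,\dots,2)$$
each arrow is a local biholomorphism. We continue with $k$ more steps. Let
$x_1\in\exp\Sigma$ solve $R(x_1,2)=2$, and for $j<k$ let
$x_{j+1}\in\exp\Sigma$ solve $R(x_{j+1},x_j)=2$. Simple solutions exist by
Lemma \ref{L:branch}. By Proposition \ref{P:heavy}(iii), the resulting
point $w=(x_k,\dots,x_1)$ is heavy.

\vskip.1cm
{\it Step 3: $\T^k$ lies in the closure $S$ of the set of heavy points.}
Define $\Phi:\Sigma^k\to\Sigma^k$ and $F:(i\R)^k\to(i\R)^k$ by
\begin{eqnarray*}
\Phi(\zeta)&=&(\Xi(\zeta_1,\zeta_k),\zeta_1,\dots,\zeta_{k-1}),\\
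F(\xi)&=&(\xi_2,\dots,\xi_k,\,m\xi_1+a\xi_2+H(\xi_1,\xi_2)).
\end{eqnarray*}
The map $F$ preserves $(i\R)^k$ because $|R|=1$ on $\T^2$. By uniqueness in
Lemma \ref{L:branch} we have $\Phi\circ F=\mathrm{id}$. Moreover
$f\circ\exp\circ\,\Phi=\exp$, and $f$ is a local biholomorphism at each
point $\exp\Phi(\zeta)$. For the supremum norm, $\Phi$ is $1$-Lipschitz and
$\Phi^k$ is $\frac12$-Lipschitz.

Fix $\xi\in(i\R)^k$. For each $n$ choose $\zeta^{(n)}\in\Sigma^k$, at
distance at most $4$ from $F^n(\xi)$, such that $\exp\zeta^{(n)}=w$. Then
$\Phi^n(\zeta^{(n)})\to\xi$, and the points $\exp\Phi^n(\zeta^{(n)})$ are
heavy by Proposition \ref{P:heavy}(iii). So $\exp\xi\in S$.

\vskip.1cm
{\it Step 4.} The torus $\T^k$ is not pluripolar. It therefore contains a
generic point $x$ for which Theorem \ref{T:known}(c) holds. By Proposition
\ref{P:heavy}(iii), if $f$ is a local biholomorphism at $y$ and
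$f(y)\in S$, then $y\in S$. So all the sets $f^{-n}(x)$ lie in the closed
set $S$, and $\supp\mu\subset S$.
\end{proof}

\begin{rqe}
The exponent $1-\k/k$ of Theorem B is optimal in the same sense. Suppose
that one of these maps satisfies $g\geq-(-\p)^\alpha$, with $\p$
quasi-psh. Then $g\in L^{p/\alpha}(\mu)$ for all $p<\k$, by Theorem A.
Theorem C(ii) forces $\alpha\geq(\k/s)(1-s/k)$, and this lower bound tends
to $1-\k_0/k$ as $a\to\infty$.
\end{rqe}

\section{Concluding remarks}

The maps of Theorem C have $\k<k/(k-1)$, and one could hope that $\mu$ is
moderate when $\k$ takes its largest value. This is not so.

\begin{exa}
Let $f(x,y)=(x^2+4x,\;x(y+1/y))$ on $\P^1\times\P^1$. Here $d=4$. The
components of $f$ have bidegrees $(2,0)$ and $(1,2)$, so $\l\leq2$, and
hence $\l=2$. These are the degrees of a quadratic endomorphism of $\P^2$.

Looking at sums and products of roots, we see that a generic point $(x,y)$
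has a preimage $(x',y')$ with $|x'|\leq|x|/2$ and $|y'|\geq|y|/(2|x'|)$.
Choose $K$ so that $E=\{|x|\leq K,\ |y|\geq1/K\}$ has $\mu$-measure at
least $1/2$. Each generic point of $E$ has a preimage under $f^n$ whose
second coordinate has modulus at least $K^{-n-1}2^{n(n-1)/2}$. By
(\ref{e:count}),
$$\mu\big(\log|y|\geq n^2/4\big)\geq\tfrac12\,4^{-n}$$
for large $n$. So no positive power of $1+|y|^2$ is $\mu$-integrable,
although $-\log(1+|y|^2)$ is quasi-psh. Thus $\mu$ is not moderate, and by
\cite{DNS} its potential is not H\"older continuous.
\end{exa}

For surface maps with $\l^2=d$, Theorem B places $g$ in every class
$\cE^q(X,\om)$, while the example above rules out H\"older continuity. Our
methods leave two points open.

\begin{ques}
Is $g$ continuous when $k=2$ and $\l^2=d$? Is there a map of large
topological degree for which some quasi-psh function fails to lie in
$L^p(\mu)$ for every $p>\k$?
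\end{ques}

\begin{thebibliography}{XXXX}

\bibitem[CGZ]{CGZ} D. COMAN, V. GUEDJ and A. ZERIAHI: Domains of definition
of Monge-Amp\`ere operators on compact K\"ahler manifolds. Math. Z.
{\bf 259} (2008), 393--418.

\bibitem[DGL]{DGL} E. DI NEZZA, V. GUEDJ and C. H. LU: Finite entropy vs
finite energy. Comment. Math. Helv. {\bf 96} (2021), 389--419.

\bibitem[Di]{Di} S. DINEW: Uniqueness in $\cE(X,\om)$. J. Funct. Anal.
{\bf 256} (2009), 2113--2122.

\bibitem[DNS]{DNS} T.-C. DINH, V.-A. NGUY\^EN and N. SIBONY: Exponential
estimates for plurisubharmonic functions and stochastic dynamics. J.
Differential Geom. {\bf 84} (2010), 465--488.

\bibitem[DNT]{DNT} T.-C. DINH, V.-A. NGUY\^EN and T. T. TRUONG:
Equidistribution for meromorphic maps with dominant topological degree.
Indiana Univ. Math. J. {\bf 64} (2015), 1805--1828.

\bibitem[DS1]{DS1} T.-C. DINH and N. SIBONY: Regularization of currents and
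entropy. Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004), 959--971.

\bibitem[DS2]{DS2} T.-C. DINH and N. SIBONY: Distribution des valeurs de
transformations m\'eromorphes et applications. Comment. Math. Helv.
{\bf 81} (2006), 221--258.

\bibitem[DW]{DW} T.-C. DINH and H. WU: Regularity of the equilibrium measure
for meromorphic correspondences. arXiv:2301.12786.

\bibitem[G]{G} V. GUEDJ: Ergodic properties of rational mappings with large
topological degree. Ann. of Math. {\bf 161} (2005), 1589--1607.

\bibitem[GLZ]{GLZ} V. GUEDJ, C. H. LU and A. ZERIAHI: Plurisubharmonic
envelopes and supersolutions. J. Differential Geom. {\bf 113} (2019),
273--313.

\bibitem[GZ1]{GZ1} V. GUEDJ and A. ZERIAHI: Intrinsic capacities on compact
K\"ahler manifolds. J. Geom. Anal. {\bf 15} (2005), 607--639.

\bibitem[GZ2]{GZ2} V. GUEDJ and A. ZERIAHI: The weighted Monge-Amp\`ere
energy of quasiplurisubharmonic functions. J. Funct. Anal. {\bf 250}
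(2007), 442--482.

\bibitem[GZ3]{GZ3} V. GUEDJ and A. ZERIAHI: Degenerate complex
Monge-Amp\`ere equations. EMS Tracts in Mathematics, 26. European
Mathematical Society, Z\"urich (2017).

\bibitem[RS]{RS} A. RUSSAKOVSKII and B. SHIFFMAN: Value distribution for
sequences of rational mappings and complex dynamics. Indiana Univ. Math. J.
{\bf 46} (1997), 897--932.

\end{thebibliography}
\end{document}
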